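\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\A}[1]{\mathcal{A}_{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}
\DeclarePairedDelimiter{\ip}\langle\rangle
\DeclarePairedDelimiter{\nrm}\lVert\rVert

\begin{document}

\title[Converse embeddings for BMO]{Converse embeddings for BMO with respect to Banach function spaces}
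\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\{X_Q\}$ be a family of normalized quasi-Banach function spaces indexed by the cubes of $\R^n$. Let $\BMO_X$ and $\BMO_X^*$ be defined by the $X_Q$-distance of a function to its mean and to the constants, respectively. We prove that the embedding $\BMO\emb\BMO_X$ always implies $\BMO=\BMO_X$. If the family comes from one function space on $\R^n$, it even implies
$$\BMO=\BMO_X=\BMO_X^*.$$
For an arbitrary family, we show that this identity holds if and only if $\exp L(Q)\emb X_Q$ uniformly and an isoperimetric condition is satisfied. We also characterize the embedding $\BMO_X^*\emb\BMO$, and we show that $\BMO_X\emb\BMO$ can fail in every dimension. This answers questions of Lerner, Lorist and Ombrosi. The main tool is a John--Str\"omberg theorem in which the function is controlled only on an arbitrarily small portion of each cube.
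\end{abstract}

\maketitle

\section{Introduction}
A locally integrable function $f\colon\R^n\to\R$ belongs to $\BMO$ if
$$
\nrm{f}_{\BMO}:=\sup_Q\frac1{|Q|}\int_Q|f-\ip{f}_Q|<\infty,
$$
where $Q$ runs over all cubes and $\ip{f}_Q$ is the mean of $f$ over $Q$. The $L^1$-average plays no special role here. By the John--Nirenberg inequality \cite{JN61} it may be strengthened to an exponential average, and by the John--Str\"omberg theorem \cite{J65,S79} it may be weakened to a median. In this paper we determine exactly which function space norms can take its place.

We work in the setting of Lerner, Lorist and Ombrosi \cite{LLO}. A \emph{normalized family} $X=\{X_Q\}$ assigns to each cube $Q$ a quasi-Banach function space $X_Q$ over $Q$ with $\nrm{\chi_Q}_{X_Q}\simeq1$. The space $\BMO_X$ consists of the locally integrable functions, and $\BMO_X^*$ of the measurable functions, for which
$$
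\nrm{f}_{\BMO_X}:=\sup_Q\nrm{f-\ip{f}_Q}_{X_Q}\quad\text{and}\quad
\nrm{f}_{\BMO_X^*}:=\sup_Q\inf_{c\in\R}\nrm{f-c}_{X_Q}
$$
are finite, respectively. We say that the family is \emph{generated by a single space} if
\begin{equation}\label{eq:gen}
\nrm{f}_{X_Q}=\frac{\nrm{f\chi_Q}_X}{\nrm{\chi_Q}_X}
\end{equation}
for a quasi-Banach function space $X$ over $\R^n$ containing every $\chi_Q$. An embedding always means an inequality between the seminorms, and an identity means embeddings in both directions.

Families of the form \eqref{eq:gen} were studied in \cite{H12,IST14,INS19} under assumptions on the maximal operator, and Orlicz-type averages in \cite{LSSVZ15,CPR}. These results were unified in \cite{LLO}. The first main theorem of that paper states that $\BMO\emb\BMO_X$ if and only if $\exp L(Q)\emb X_Q$ uniformly in $Q$. Here $\exp L(Q)$ has the unit ball $\{f:\ip{e^{|f|}}_Q\le2\}$. The second gives sufficient conditions for $\BMO_X^*\emb\BMO$. The characterization of this embedding, and of the identity
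\begin{equation}\label{eq:all}
\BMO=\BMO_X=\BMO_X^*,
\end{equation}
was left open. It was also asked in \cite[Question 6.2]{LLO} whether $\BMO\emb\BMO_X$ implies its own converse. Our first main result shows that it does.

\begin{theorem}\label{thm:main}
For a normalized family $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item\label{m1} $\exp L(Q)\emb X_Q$, uniformly in $Q$.
\item\label{m2} $\BMO\emb\BMO_X$.
\item\label{m3} $\BMO=\BMO_X$.
\end{enumerate}
If $X$ is generated by a single space, they are also equivalent to
\begin{enumerate}[(i),resume]
\item\label{m4} $\BMO=\BMO_X=\BMO_X^*$.
\end{enumerate}
\end{theorem}

More precisely, if \ref{m2} holds with constant $C_0$, then the converse embeddings hold with constant $e^{cC_0}$, and this growth is optimal.

Following \cite{LLO}, we say that $X$ satisfies the \emph{$\A{\delta}$-condition}, $0<\delta<1$, if there is a $\kappa>0$ such that
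\begin{equation}\label{eq:Adelta}
\nrm{\chi_E}_{X_Q}\ge\kappa\qquad\text{whenever }E\subset Q\text{ and }|E|\ge\delta|Q|.
\end{equation}
It was shown in \cite{LLO} that $\A{1/2}$ implies $\BMO_X^*\emb\BMO$, while \ref{m2} gives $\A{\delta}$ only for some $\delta$ close to $1$. The restriction $\delta\le\frac12$ comes from the John--Str\"omberg theorem. The recent paper \cite{HS26} stays in the same range, since it assumes $\delta<\frac12$. We cover the whole range.

\begin{theorem}\label{thm:Adelta}
Let $X$ be a normalized family satisfying the $\A{\delta}$-condition for some $\delta\in(0,1)$. Then $\BMO_X\emb\BMO$. If $X$ is generated by a single space, then also $\BMO_X^*=\BMO_X$.
\end{theorem}

The key step is Theorem \ref{thm:JS}. It shows that if $|f-\ip{f}_Q|\le1$ on a subset of measure $\e|Q|$ of every cube $Q$, then $\nrm{f}_{\BMO}\lesssim1/\e$. The proof exploits the fact that cubes can be deformed continuously. That all cubes give more information than dyadic ones has been seen before in this context, in \cite{LSSVZ15} and in the work of Pasquariello and Uriarte-Tuero \cite{PU25}. The latter characterize $\BMO$ by the boundedness of the difference of two fixed quantiles of $f$ on cubes. In our situation the quantiles between which $f$ is controlled vary with the cube. By Example \ref{ex:half}, such control is not sufficient on its own.

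\bigskip

The same example shows that \ref{m4} does not follow from \ref{m1} for an arbitrary family. To describe what is missing, let $E\subset\R^n$ be measurable, let $Q$ be a cube and let $0<\lambda<1$. Denote by $\partial_\lambda(E,Q)$ the union of the interiors of all cubes $P\subset\lambda^{-1}Q$ for which
$$
\min\bigl\{\nrm{\chi_E}_{X_P},\nrm{\chi_{E^c}}_{X_P}\bigr\}>\lambda.
$$
This is the boundary of $E$ near $Q$ as seen by $X$. We say that $X$ satisfies the \emph{isoperimetric condition} if there is a $\lambda\in(0,1)$ such that for all $E$ and $Q$
\begin{equation}\label{eq:iso}
\tfrac14|Q|\le|E\cap Q|\le\tfrac34|Q|\quad\Longrightarrow\quad|\partial_\lambda(E,Q)|\ge\lambda|Q|.
\end{equation}

\begin{theorem}\label{thm:all}
A normalized family $X$ satisfies \eqref{eq:all} if and only if $\exp L(Q)\emb X_Q$ uniformly in $Q$ and $X$ satisfies the isoperimetric condition.
\end{theorem}

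Finally, we consider $\BMO_X^*$ with no assumption on $X$. We call measurable sets $\R^n\supset\Omega_0\supset\Omega_1\supset\dots\supset\Omega_N$ an \emph{$N$-chain} if for every cube $P$
$$
\min\bigl\{\nrm{\chi_{\Omega_j}}_{X_P},\nrm{\chi_{\Omega_{j-1}^c}}_{X_P}\bigr\}\le\frac1N,\qquad j=1,\dots,N.
$$
The next theorem addresses \cite[Questions 6.3 and 6.4]{LLO}.

\begin{theorem}\label{thm:chain}
Let $X$ be a normalized family.
\begin{enumerate}[(i)]
\item\label{c1} $\BMO_X^*\emb\BMO$ if and only if there is an $N\in\N$ such that for every $N$-chain and every cube $Q$
$$\min\bigl\{|Q\cap\Omega_N|,|Q\setminus\Omega_0|\bigr\}<\tfrac14|Q|.$$
\item\label{c2} $\BMO_X^*=\BMO_X$ if and only if there is an $N\in\N$ such that for every $N$-chain and every cube $Q$
$$|Q\cap\Omega_N|\ge\tfrac12|Q|\quad\Longrightarrow\quad\nrm{\chi_{\Omega_0}}_{X_Q}>\tfrac1N.$$
\end{enumerate}
\end{theorem}

These criteria come from a discretization into level sets, and they are harder to verify than \eqref{eq:Adelta}. However, no condition that inspects one cube at a time can characterize the embedding in \ref{c1}, see Remark \ref{rem:nonlocal}. We use \ref{c1} to settle the guess, made after \cite[Question 6.3]{LLO}, that $\BMO_X^*\emb\BMO$ forces a space $X$ over $\R^n$ to be doubling. It is true for $n=1$ and false for $n\ge2$.

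\bigskip

The plan of the paper is as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and recalls the classical results that we use.
\item Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main}--\ref{thm:chain}.
\item Section \ref{sec:doubling} is devoted to the doubling condition.
\item Section \ref{sec:ex} contains examples. In particular, for a doubling weight $w$ we prove that $\BMO_{L^1(w)}\emb\BMO$ if and only if $w\in A_\infty$. Hence $\BMO_X\emb\BMO$ can fail in every dimension, which answers \cite[Question 6.1]{LLO}.
\item Section \ref{sec:open} lists two questions that remain open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Cubes and BMO}
Cubes are closed and have sides parallel to the axes. We write $x_Q$ for the centre of $Q$, $\ell(Q)$ for its side length, $rQ$ for its concentric dilate, and $\mc D(Q)$ for its dyadic subcubes. A set $E$ \emph{occupies a portion $\theta$} of $Q$ if $|E\cap Q|\ge\theta|Q|$.

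Let $M$ be the uncentred maximal operator over cubes. For $0<|G|<\infty$ and $t>0$ we have
\begin{equation}\label{eq:weak}
|\{M\chi_G\ge t\}|\le3^n|G|/t,
\end{equation}
and, by a theorem of Coifman and Rochberg \cite{CR80},
\begin{equation}\label{eq:CR}
\nrm{\log M\chi_G}_{\BMO}\le c_n.
\end{equation}
The $\BMO$-seminorms of $\max\{f,g\}$ and $\min\{f,g\}$ are at most a fixed multiple of $\nrm f_{\BMO}+\nrm g_{\BMO}$. We will use the John--Str\"omberg theorem in the following form.

\begin{prop}[\cite{J65,S79}]\label{prop:JS}
Let $f\colon\R^n\to\R$ be measurable and $A>0$. Suppose that for each cube $Q$ there is a $c\in\R$ with $|\{x\in Q:|f(x)-c|>A\}|<\frac12|Q|$. Then $f\in\BMO$ and $\nrm f_{\BMO}\lesssim A$.
\end{prop}

\begin{cor}\label{cor:JS}
Let $f\colon\R^n\to\R$ be measurable and $A>0$. Suppose that there are no cube $Q$ and $t\in\R$ such that $\{f\le t\}$ and $\{f>t+A\}$ both occupy a portion $\frac14$ of $Q$. Then $f\in\BMO$ and $\nrm f_{\BMO}\lesssim A$.
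\end{cor}

\begin{proof}
Let $t$ be the least number for which $\{f\le t\}$ occupies a portion $\frac14$ of $Q$. Then $|Q\cap\{f<t\}|\le\frac14|Q|$ and $|Q\cap\{f>t+A\}|<\frac14|Q|$, so Proposition \ref{prop:JS} applies with $c=t$.
\end{proof}

\subsection{Normalized families}
A \emph{quasi-Banach function space} is an order ideal of measurable functions which contains an a.e.\ positive function and carries a quasi-norm with two properties. It is monotone: $|f|\le|g|$ implies $\nrm f\le\nrm g$. It has the Fatou property: $0\le f_k\uparrow f$ implies $\nrm f=\sup_k\nrm{f_k}$. Functions outside the space have quasi-norm $\infty$. For $f$ defined on $\R^n$, $\nrm f_{X_Q}$ refers to its restriction to $Q$.

For a normalized family it is understood that
$$\nrm{f+g}_{X_Q}\le K\bigl(\nrm f_{X_Q}+\nrm g_{X_Q}\bigr)$$
with $K\ge1$ independent of $Q$. Dividing by $\nrm{\chi_Q}_{X_Q}$, we assume from now on that $\nrm{\chi_Q}_{X_Q}=1$. Implicit constants may depend on $n$, on $K$ and on the constants in the hypotheses on $X$. The following result is part of \cite[Theorem 3.3]{LLO}.

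\begin{theorem}[\cite{LLO}]\label{thm:LLO}
A normalized family satisfies $\BMO\emb\BMO_X$ if and only if $\exp L(Q)\emb X_Q$ uniformly in $Q$.
\end{theorem}

By homogeneity, an estimate in terms of $\nrm f_{\BMO_X^*}$ only needs to be proved when $\nrm f_{\BMO_X^*}<1$. In this case we can choose numbers $c_P$ with
\begin{equation}\label{eq:centres}
\nrm{f-c_P}_{X_P}<1\qquad\text{for all cubes }P.
\end{equation}
Note also that \eqref{eq:Adelta}, applied to a level set, gives
\begin{equation}\label{eq:cheb}
\nrm g_{X_P}<1\quad\Longrightarrow\quad|\{x\in P:|g(x)|\le1/\kappa\}|\ge(1-\delta)|P|.
\end{equation}

\section{Main results}\label{sec:main}
\subsection{A John--Str\"omberg theorem for small portions}
The numbers $c_P$ in Proposition \ref{prop:JS} are unrelated to each other. We show that if they move without large jumps, then any portion of the cube can replace one half.

\begin{theorem}\label{thm:JS}
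Let $f$ be a real-valued measurable function on a cube $Q$, let $a>0$ and $0<\e\le1$. Suppose that numbers $c_P$ are given such that for every cube $P\subset Q$:
\begin{enumerate}[(a)]
\item\label{ja} $|\{x\in P:|f(x)-c_P|\le a\}|\ge\e|P|$.
\item\label{jb} $|c_R-c_P|\le a$ for all cubes $R\subset Q$ which contain $P$ or are contained in $P$, and whose measure is sufficiently close to $|P|$.
\end{enumerate}
Then for $k=0,1,2,\dots$
\begin{equation}\label{eq:decay}
|\{x\in Q:|f(x)-c_Q|>4ak\}|\le(1+3^{-n}\e)^{-k}|Q|.
\end{equation}
In particular, $\ip{|f-c_Q|}_Q\le8\cdot3^na/\e$.
\end{theorem}

\begin{proof}
Put $g=|f-c_Q|$ and $\mu(s)=|\{x\in Q:g(x)>s\}|$. Fix $s\ge0$ and let
$$G=\{x\in Q:s<g(x)\le s+4a\}.$$
Let $x$ be an interior point of $Q$ at which $f$ is approximately continuous and $g(x)>s+4a$. We will show that $M\chi_G(x)\ge\e$.

The cubes $P_r=x+r(Q-x)$, $0<r\le1$, are nested, contain $x$ and are contained in $P_1=Q$. Set $d(r)=|c_{P_r}-c_Q|$, so that $d(1)=0$. For small $r$ the set $\{y\in P_r:|f(y)-f(x)|>a\}$ has measure less than $\e|P_r|$. By \ref{ja} there is then a point $y$ with $|f(y)-f(x)|\le a$ and $|f(y)-c_{P_r}|\le a$. Hence $d(r)>s+2a$ for small $r$.

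It follows that
$$s+2a\le d(r)\le s+3a\qquad\text{for some }r.$$
Indeed, otherwise $\{d<s+2a\}$ and $\{d>s+3a\}$ would be non-empty sets partitioning $(0,1]$, and by \ref{jb} both would be relatively open. For this $r$, every $y\in P_r$ with $|f(y)-c_{P_r}|\le a$ belongs to $G$. By \ref{ja} we obtain $M\chi_G(x)\ge\e$.

Almost every point is a point of approximate continuity, so \eqref{eq:weak} yields
$$\mu(s+4a)\le\frac{3^n}{\e}|G|=\frac{3^n}\e\bigl(\mu(s)-\mu(s+4a)\bigr).$$
Thus $\mu(s+4a)\le(1+3^{-n}\e)^{-1}\mu(s)$, and \eqref{eq:decay} follows by iteration. Finally,
$$\int_Qg\le4a\sum_{k=0}^\infty\mu(4ak)\le4a\Bigl(1+\frac{3^n}\e\Bigr)|Q|.\qedhere$$
\end{proof}

\begin{remark}
If $f$ is integrable and $c_P=\ip f_P$, then \ref{jb} holds automatically. In particular, let $h\colon[0,\infty)\to[0,\infty)$ be a Borel function and let $f$ be locally integrable with
$$\sup_Q\ip[\big]{h(|f-\ip f_Q|)}_Q<\liminf_{t\to\infty}h(t).$$
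Then \ref{ja} holds for some $a$ and $\e$ by Chebyshev's inequality, so $f\in\BMO$. The case $h(t)\to\infty$ can be found in \cite{LSSVZ15}. Here $h$ may be bounded.
\end{remark}

\subsection{The embedding \texorpdfstring{$\BMO_X\emb\BMO$}{BMOX -> BMO}}
We begin with a quantitative form of Theorem \ref{thm:Adelta}.

\begin{theorem}\label{thm:Adeltafull}
Let $X$ be a normalized family satisfying \eqref{eq:Adelta}. Then
\begin{equation}\label{eq:q1}
\nrm f_{\BMO}\le\frac{8\cdot3^n}{\kappa(1-\delta)}\nrm f_{\BMO_X}.
\end{equation}
If $X$ is generated by a single space, then, with $C$ depending only on $n$ and $K$,
\begin{equation}\label{eq:q2}
\nrm f_{\BMO}+\nrm f_{\BMO_X}\le\frac{C}{\kappa(1-\delta)}\nrm f_{\BMO_X^*}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\nrm f_{\BMO_X}<1$. By \eqref{eq:cheb}, Theorem \ref{thm:JS} applies on every cube with $c_P=\ip f_P$, $a=1/\kappa$ and $\e=1-\delta$. This proves \eqref{eq:q1}.

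Now let $X$ be generated by a single space and assume \eqref{eq:centres}. For cubes $P\subset R$ we have $\nrm{\chi_P}_X\le\nrm{\chi_R}_X$, and hence $\nrm{g\chi_P}_{X_R}\le\nrm g_{X_P}$ for all $g$. Therefore
\begin{equation}\label{eq:jump}
|c_P-c_R|\,\nrm{\chi_P}_{X_R}\le K\bigl(\nrm{f-c_P}_{X_P}+\nrm{f-c_R}_{X_R}\bigr)\le2K.
\end{equation}
If $|P|\ge\delta|R|$, this gives $|c_P-c_R|\le2K/\kappa$. So Theorem \ref{thm:JS} applies with $a=2K/\kappa$ and $\e=1-\delta$, and for every $Q$
$$\ip{|f-c_Q|}_Q\le B:=\frac{16\cdot3^nK}{\kappa(1-\delta)}.$$
Consequently $f$ is locally integrable, $\nrm f_{\BMO}\le2B$, and
$$\nrm{f-\ip f_Q}_{X_Q}\le K\bigl(1+|c_Q-\ip f_Q|\bigr)\le K(1+B).\qedhere$$
\end{proof}

The following lemma is \cite[Lemma 4.3 and Corollary 4.4]{LLO}. We repeat the argument in order to record the constants.

\begin{lemma}\label{lem:Adelta}
Suppose that $\nrm f_{\BMO_X}\le C_0\nrm f_{\BMO}$ for all $f\in\BMO$. Then \eqref{eq:Adelta} holds with $\kappa=\frac1{2K}$ and $\delta=1-e^{-cC_0}$, where $c$ depends only on $n$ and $K$.
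\end{lemma}

\begin{proof}
Testing on the indicator of a half-space shows that $C_0\ge1$. Let $\e=e^{-cC_0}$ and let $F\subset Q$ with $0<|F|\le\e|Q|$. Define $g=\log^+(\e^{-1}M\chi_F)$. By \eqref{eq:CR} and \eqref{eq:weak}, both $\nrm g_{\BMO}$ and $\ip g_Q$ are bounded by a dimensional constant $C_n$. Since $g=cC_0$ a.e.\ on $F$,
$$cC_0\nrm{\chi_F}_{X_Q}\le\nrm g_{X_Q}\le K(C_0C_n+C_n)\le2KC_0C_n.$$
For $c=4K^2C_n$ we get $\nrm{\chi_F}_{X_Q}\le\frac1{2K}$, and therefore $\nrm{\chi_{Q\setminus F}}_{X_Q}\ge\frac1{2K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of \ref{m1} and \ref{m2} is Theorem \ref{thm:LLO}, and \ref{m4}$\Rightarrow$\ref{m3}$\Rightarrow$\ref{m2} is trivial. Suppose that \ref{m2} holds with constant $C_0$. By Lemma \ref{lem:Adelta} and \eqref{eq:q1},
\begin{equation}\label{eq:exp1}
\nrm f_{\BMO}\le e^{cC_0}\nrm f_{\BMO_X}
\end{equation}
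for some $c=c(n,K)$, which gives \ref{m3}. If $X$ is generated by a single space, \eqref{eq:q2} yields in the same way
\begin{equation}\label{eq:exp2}
\nrm f_{\BMO}\le e^{cC_0}\nrm f_{\BMO_X^*}.
\end{equation}
Since $\BMO_X\emb\BMO_X^*$, this gives \ref{m4}.
\end{proof}

Examples \ref{ex:sharpw} and \ref{ex:sharp} show that the order $(1-\delta)^{-1}$ in \eqref{eq:q1} and \eqref{eq:q2}, and the exponential growth in \eqref{eq:exp1} and \eqref{eq:exp2}, cannot be improved.

\subsection{The identity \texorpdfstring{$\BMO=\BMO_X=\BMO_X^*$}{BMO = BMOX = BMOX*}}
Theorem \ref{thm:all} follows from Theorem \ref{thm:LLO}, Lemma \ref{lem:Adelta} and the next two propositions.

\begin{prop}
If $X$ satisfies the isoperimetric condition and the $\A\delta$-condition for some $\delta\in(0,1)$, then $\BMO_X^*\emb\BMO$.
\end{prop}

\begin{proof}
Assume \eqref{eq:centres}. Suppose that $\{f\le t_0\}$ and $\{f>t_0+A\}$ both occupy a portion $\frac14$ of a cube $Q$. By Corollary \ref{cor:JS} it is enough to prove that $A\lesssim1$.

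For $t\in[t_0,t_0+A]$ we can apply \eqref{eq:iso} to $E=\{f>t\}$. Let $P$ be one of the cubes forming $\partial_\lambda(E,Q)$. The inequality $|f-c_P|\ge|t-c_P|$ holds on $E$ if $c_P\le t$, and on $E^c$ otherwise. Hence $|t-c_P|\le1/\lambda$. Put $b=1/\lambda+1/\kappa$ and
$$G_t=\{x\in\lambda^{-1}Q:|f(x)-t|\le b\}.$$
By \eqref{eq:cheb}, $G_t$ occupies a portion $1-\delta$ of $P$. Thus $M\chi_{G_t}\ge1-\delta$ on $\partial_\lambda(E,Q)$, and \eqref{eq:weak} and \eqref{eq:iso} give $|G_t|\ge3^{-n}(1-\delta)\lambda|Q|$. Integrating in $t$, we find
$$A\,3^{-n}(1-\delta)\lambda|Q|\le\int_\R|G_t|\,dt=2b\lambda^{-n}|Q|.\qedhere$$
\end{proof}

\begin{prop}
If $\BMO\emb\BMO_X$ and $\BMO_X^*\emb\BMO$, then $X$ satisfies the isoperimetric condition.
\end{prop}

\begin{proof}
Let $\lambda$ be so small that $3^n\lambda^{1/2}\le\frac18$, and suppose that \eqref{eq:iso} fails for some $E$ and $Q$. Put $L=\frac12\log\frac1\lambda$. We will construct $f$ with $\nrm f_{\BMO_X^*}\lesssim1$ and $\nrm f_{\BMO}\gtrsim L$, with constants independent of $\lambda$. For sufficiently small $\lambda$ this is a contradiction.

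Choose a set $O\supset\partial_\lambda(E,Q)$ with $|O|=\lambda|Q|$ and define
$$h(x)=\min\Bigl\{L,\ \log\frac1{M\chi_O(x)},\ \log^+\frac{\lambda^{-1/2}\ell(Q)}{2|x-x_Q|_\infty}\Bigr\},\qquad f=h\chi_E.$$
Then $0\le h\le L$, and $h$ vanishes a.e.\ on $O$ and outside $\lambda^{-1/2}Q$. By \eqref{eq:CR} we have $\nrm h_{\BMO}\lesssim1$, and so $\nrm h_{\BMO_X}\lesssim1$. Moreover, $h=L$ on $Q\setminus\{M\chi_O>\lambda^{1/2}\}$, and the removed set has measure at most $\frac18|Q|$ by \eqref{eq:weak}. Therefore $\{f=L\}$ and $\{f=0\}$ both occupy a portion $\frac18$ of $Q$, which implies $\nrm f_{\BMO}\ge L/8$.

It remains to estimate $\inf_c\nrm{f-c}_{X_P}$ for an arbitrary cube $P$.

\textbf{Case 1:} $P\subset\lambda^{-1}Q$. If $\nrm{\chi_E}_{X_P}\le\lambda$, then $\nrm f_{X_P}\le L\lambda\le1$. If $\nrm{\chi_{E^c}}_{X_P}\le\lambda$, then $\nrm{f-h}_{X_P}\le1$, and so $\nrm{f-\ip h_P}_{X_P}\lesssim1$. If neither holds, then the interior of $P$ lies in $O$ and $f=0$ a.e.\ on $P$.

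\textbf{Case 2:} $P\not\subset\lambda^{-1}Q$. We may assume that $P$ meets $\lambda^{-1/2}Q$, since otherwise $f=0$ on $P$. Then $\ell(P)\ge\frac14\lambda^{-1}\ell(Q)$, and so $\ip h_P\le4^nL\lambda^{n/2}\lesssim1$. Hence
$$\nrm f_{X_P}\le\nrm h_{X_P}\le K\bigl(\nrm h_{\BMO_X}+\ip h_P\bigr)\lesssim1.\qedhere$$
\end{proof}

\subsection{The embedding \texorpdfstring{$\BMO_X^*\emb\BMO$}{BMOX* -> BMO}}
The following lemma allows us to pass between functions and chains.

\begin{lemma}\label{lem:chain}
Let $X$ be a normalized family and $N\in\N$.
\begin{enumerate}[(i)]
\item\label{l1} If $f$ satisfies \eqref{eq:centres} and $t\in\R$, then the sets $\Omega_j=\{f>t+2Nj\}$, $0\le j\le N$, form an $N$-chain.
\item\label{l2} If $(\Omega_j)$ is an $N$-chain, then $f=\sum_{j=1}^N\chi_{\Omega_j}$ satisfies $\nrm f_{\BMO_X^*}\le3K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cube $P$. In \ref{l1}, we have $|f-c_P|\ge N$ on $\Omega_j$ if $c_P\le t+2Nj-N$, and on $\Omega_{j-1}^c$ otherwise. So the indicator of one of these sets has $X_P$-norm at most $1/N$.

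For \ref{l2}, set $\Omega_{-1}=\R^n$ and $\Omega_{N+1}=\varnothing$. Let $k$ be the largest $j\ge1$ with $\nrm{\chi_{\Omega_j}}_{X_P}>1/N$, and let $k=0$ if there is none. Then $\chi_{\Omega_{k+1}}$ and $\chi_{\Omega_{k-1}^c}$ both have $X_P$-norm at most $1/N$. Since
$$|f-k|\le1+N\chi_{\Omega_{k+1}}+N\chi_{\Omega_{k-1}^c},$$
we obtain $\nrm{f-k}_{X_P}\le K(1+2K)\le3K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
We first prove \ref{c1}. If the condition holds and $f$ satisfies \eqref{eq:centres}, then Lemma \ref{lem:chain}\ref{l1} and Corollary \ref{cor:JS} give $\nrm f_{\BMO}\lesssim N^2$. Conversely, suppose that the embedding holds with constant $C$ and that the condition fails for $N$. The function $f$ of Lemma \ref{lem:chain}\ref{l2} then equals $N$ on a quarter of some cube and $0$ on another quarter. Thus $N/4\le\nrm f_{\BMO}\le3K^2C$. So the condition holds for all large $N$.

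We turn to \ref{c2}. Suppose that $\BMO_X^*\emb\BMO_X$ with constant $C$, and that the condition fails for some $N$-chain and some cube $Q$. The function $f$ of Lemma \ref{lem:chain}\ref{l2} satisfies $\ip f_Q\ge N/2$ and $\nrm f_{X_Q}\le N\nrm{\chi_{\Omega_0}}_{X_Q}\le1$. Therefore
$$N/2\le K\bigl(\nrm f_{X_Q}+\nrm{f-\ip f_Q}_{X_Q}\bigr)\le K(1+3K^2C),$$
and again the condition holds for all large $N$.

Conversely, assume the condition and let $f$ satisfy \eqref{eq:centres}. Fix $Q$. The function $g=|f-c_Q|$ satisfies \eqref{eq:centres} with the numbers $|c_P-c_Q|$, so the sets $\Omega_j=\{g>N+2Nj\}$ form an $N$-chain. As $\nrm g_{X_Q}<1$, we have $\nrm{\chi_{\Omega_0}}_{X_Q}\le1/N$. The condition now gives
$$|\{x\in Q:|f(x)-c_Q|>3N^2\}|\le|Q\cap\Omega_N|<\tfrac12|Q|.$$
By Proposition \ref{prop:JS}, $f\in\BMO$ and $\nrm f_{\BMO}\lesssim N^2$. Averaging over the set where $|f-c_Q|\le3N^2$ gives
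$$|c_Q-\ip f_Q|\le3N^2+2\nrm f_{\BMO}\lesssim N^2.$$
Hence $\nrm f_{\BMO_X}\lesssim N^2$.
\end{proof}

\section{The doubling condition}\label{sec:doubling}
Throughout this section the family is generated by a single space $X$. We call $X$ \emph{doubling} if $\nrm{\chi_{2Q}}_X\lesssim\nrm{\chi_Q}_X$ for all cubes $Q$. By \cite[Theorem 1.2(ii)]{LLO}, the identity $\BMO_X^*=\BMO_X$ always implies $\BMO_X^*\emb\BMO$. For doubling spaces the converse is true as well.

\begin{prop}\label{prop:cutoff}
If $X$ is doubling and $\BMO_X^*\emb\BMO$, then $\BMO_X^*=\BMO_X$.
\end{prop}

\begin{proof}
Assume \eqref{eq:centres}. If $P\subset R$ and $\ell(R)\le2\ell(P)$, then $R\subset4P$, so $|c_P-c_R|\lesssim1$ by \eqref{eq:jump} and doubling. Iterating, we get
\begin{equation}\label{eq:log}
|c_P-c_R|\lesssim1+\log\frac{\ell(R)}{\ell(P)},\qquad P\subset R.
\end{equation}
Fix $Q$ and subtract a constant so that $c_Q=0$. It suffices to show that $\ip{|f|}_Q\lesssim1$. Take $\phi$ with $\chi_Q\le\phi\le\chi_{2Q}$ and Lipschitz constant at most $2/\ell(Q)$, and put $h=f\phi$. We claim that $\nrm h_{\BMO_X^*}\lesssim1$. Only cubes $P$ that meet $2Q$ need to be considered.

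If $\ell(P)\le\ell(Q)$, then $P\subset4Q$, and \eqref{eq:log} gives
$$\nrm{h-c_P\phi(x_P)}_{X_P}\lesssim\nrm{f-c_P}_{X_P}+\frac{\ell(P)}{\ell(Q)}\Bigl(1+\log\frac{\ell(Q)}{\ell(P)}\Bigr)\lesssim1.$$
If $\ell(P)>\ell(Q)$, then $2Q\subset5P$. Since $|c_{2Q}|\lesssim1$,
$$\nrm{h\chi_P}_X\le\nrm{f\chi_{2Q}}_X\lesssim\nrm{\chi_{2Q}}_X\le\nrm{\chi_{5P}}_X\lesssim\nrm{\chi_P}_X.$$
This proves the claim, and so $\nrm h_{\BMO}\lesssim1$. As $h$ vanishes on $3Q\setminus2Q$, we conclude that $\ip{|f|}_Q\le3^n\ip{|h|}_{3Q}\lesssim\nrm h_{\BMO}\lesssim1$.
\end{proof}

On the real line the doubling assumption is automatic.

\begin{theorem}\label{thm:line}
Let $n=1$. If $\BMO_X^*\emb\BMO$, then $X$ is doubling. Consequently, $\BMO_X^*\emb\BMO$ if and only if $\BMO_X^*=\BMO_X$.
\end{theorem}

\begin{proof}
Let $N$ be given by Theorem \ref{thm:chain}\ref{c1} and set $\Lambda=4K^2N$. Fix an interval $I=[a,b]$. For $x\in\R$ let $I_x$ be the convex hull of $I\cup\{x\}$, and define
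$$\Omega_j=\bigl\{x:\nrm{\chi_{I_x}}_X>\Lambda^j\nrm{\chi_I}_X\bigr\},\qquad H_j=\R\setminus\Omega_j.$$
Each $H_j$ is a possibly unbounded interval containing $I$. Its compact subintervals are covered by sets $I_x\cup I_y$ with $x,y\in H_j$. By the Fatou property,
\begin{equation}\label{eq:H}
\nrm{\chi_{H_j}}_X\le2K\Lambda^j\nrm{\chi_I}_X.
\end{equation}
Suppose that an interval $P$ meets both $\Omega_j$ and $H_{j-1}$. Then $P\cup H_{j-1}$ contains $I_x$ for some $x\in\Omega_j$, so
$$\nrm{\chi_P}_X\ge\Bigl(\frac{\Lambda^j}K-2K\Lambda^{j-1}\Bigr)\nrm{\chi_I}_X\ge\frac{\Lambda^j}{2K}\nrm{\chi_I}_X.$$
Together with \eqref{eq:H} this gives $\nrm{\chi_{H_{j-1}}}_{X_P}\le4K^2/\Lambda=1/N$. Thus $\Omega_0,\dots,\Omega_N$ is an $N$-chain.

If $b+|I|$ belonged to $\Omega_N$, then $\Omega_N$ and $\Omega_0^c$ would each occupy a portion $\frac13$ of $[a,b+2|I|]$, contrary to the choice of $N$. So $b+|I|\in H_N$, and likewise $a-|I|\in H_N$. Hence $3I\subset H_N$, and doubling follows from \eqref{eq:H}. The last assertion follows from Proposition \ref{prop:cutoff}.
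\end{proof}

Both conclusions of Theorem \ref{thm:line} fail for $n\ge2$, see Example \ref{ex:Linfty}.

\section{Examples}\label{sec:ex}
\subsection{Weighted \texorpdfstring{$L^1$}{L1}-spaces}
Let $w\colon\R^n\to(0,\infty)$ be locally integrable. The space $X=L^1(w)$ generates the norms $\nrm f_{X_Q}=\frac1{w(Q)}\int_Q|f|w$. For this family the $\A{1/2}$-condition is equivalent to $w\in A_\infty$, see \cite{CF74}. We start with the simplest answer to \cite[Question 6.1]{LLO}.

\begin{example}\label{ex:exp}
Let $n\ge2$ and $w(x)=e^{x_1+x_2}$. Then $f(x)=x_1-x_2$ belongs to $\BMO_{L^1(w)}$, but not to $\BMO$.
\end{example}

\begin{proof}
Clearly $f\notin\BMO$. Let $z$ be the vertex of $Q$ with the largest coordinates. Then $\ip f_Q=f(x_Q)=f(z)$, so $|f(x)-\ip f_Q|\le(z_1-x_1)+(z_2-x_2)$ on $Q$. With $\ell=\ell(Q)$ we obtain
$$\frac1{w(Q)}\int_Q|f-\ip f_Q|w\le2\,\frac{\int_0^\ell ue^{-u}\,du}{\int_0^\ell e^{-u}\,du}\le2.\qedhere$$
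\end{proof}

For doubling weights we have a complete answer in every dimension.

\begin{theorem}\label{thm:weights}
Let $w$ be a doubling weight. Then $\BMO_{L^1(w)}\emb\BMO$ if and only if $w\in A_\infty$.
\end{theorem}

\begin{proof}
Sufficiency is known, and it is contained in Theorem \ref{thm:Adelta}. Suppose that $w\notin A_\infty$ and fix $N\in\N$. We construct $g$ with $\nrm g_{\BMO_{L^1(w)}}\lesssim1$ and $\nrm g_{\BMO}\gtrsim\sqrt N$, with constants independent of $N$.

Take $D\ge1$ such that $w(R)\le Dw(P)$ whenever $P$ is a dyadic child of a cube $R$, and put $\tau_j=(2D)^{j-1-N}$ for $1\le j\le N$. Since the $\A{1/2}$-condition fails, there are a cube $Q$ and a set $E\subset Q$ with $|E|\ge\frac12|Q|$ and $w(E)<\tau_1w(Q)$. Let $\mc S_j$ consist of the maximal cubes $P\in\mc D(Q)$ with $w(E\cap P)>\tau_jw(P)$. By the Lebesgue differentiation theorem, each $\mc S_j$ covers almost all of $E$.

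Let $j<N$ and $P\in\mc S_j$. By maximality, $w(E\cap P)\le D\tau_jw(P)=\frac12\tau_{j+1}w(P)$. Every cube of $\mc S_{j+1}$ lies in a cube of $\mc S_j$, and those lying in $P$ have total $w$-measure at most $w(E\cap P)/\tau_{j+1}\le\frac12w(P)$. It follows that the families $\mc S_j$ are pairwise disjoint. It also follows that the cubes $P$ of $\mc S=\bigcup_j\mc S_j$ have pairwise disjoint subsets of $w$-measure at least $\frac12w(P)$. Hence, for every cube $R$,
\begin{equation}\label{eq:carleson}
\sum_{P\in\mc S,\,P\subset R}w(P)\le2w(R),\qquad\text{while}\qquad\sum_{P\in\mc S}|P|\ge\frac N2|Q|.
\end{equation}
Choose a finite family $\mc F\subset\mc S$ with $\sum_{P\in\mc F}|P|\ge\frac N4|Q|$.

Fix a non-zero Lipschitz function $\psi$ on $\R^n$, supported in $[-\frac12,\frac12]^n$, with $|\psi|\le1$ and $\int\psi=0$. Set $\psi_P(x)=\psi((x-x_P)/\ell(P))$. Averaging over all choices of signs, we find $\sigma_P=\pm1$ such that $g=\sum_{P\in\mc F}\sigma_P\psi_P$ satisfies
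$$\int_Qg^2\ge\sum_{P\in\mc F}\int\psi_P^2\gtrsim N|Q|.$$
Since $\ip g_Q=0$, the John--Nirenberg inequality gives $\nrm g_{\BMO}\gtrsim\sqrt N$.

Now let $R$ be any cube. Write $g=g_1+g_2$, where $g_1$ collects the terms with $\ell(P)>\ell(R)$. The terms with a fixed side length $\ell$ add up to a function with Lipschitz constant $\lesssim1/\ell$. Summing over $\ell>\ell(R)$, we get $|g_1-\ip{g_1}_R|\lesssim1$ on $R$.

Only cubes meeting $\partial R$ contribute to $\int_Rg_2$, because each $\psi_P$ has mean zero. Those of side length $\ell\le\ell(R)$ have total measure $\lesssim\ell\cdot\ell(R)^{n-1}$. Summing over $\ell$, we get $|\ip{g_2}_R|\lesssim1$. Finally, by \eqref{eq:carleson} and doubling,
$$\int_R|g_2|w\le\sum_{P\in\mc F,\,P\subset3R}w(P)\le2w(3R)\lesssim w(R).$$
These three estimates give $\nrm g_{\BMO_{L^1(w)}}\lesssim1$.
\end{proof}

\begin{remark}
Doubling weights outside $A_\infty$ exist on $\R$ by \cite{FM74}, and $w(x_1)$ is then such a weight on $\R^n$. So $\BMO_X\emb\BMO$ can fail for every $n$.

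An everywhere positive example is obtained as follows. Take a $1$-periodic singular doubling measure $\mu$, such as a Riesz product \cite[Chapter I]{St93}. Cut $[k,k+1)$ into $2^{|k|}$ equal intervals $J$, and let $w=\mu(J)/|J|$ on $J$. Then $w$ is comparable to a constant on intervals that meet boundedly many $J$, and $w(I)\simeq\mu(I)$ for intervals $I$ that contain some $J$. Hence $w$ is doubling. The functions $w(\cdot+k)$ have the same integral over $[0,1)$ and tend to $0$ in measure there, so $w\notin A_\infty$.
\end{remark}

\begin{remark}
By Theorems \ref{thm:line} and \ref{thm:weights}, an arbitrary weight on $\R$ satisfies $\BMO^*_{L^1(w)}\emb\BMO$ if and only if $w\in A_\infty$. After the change of variable $x\mapsto\int_0^xw$, this particular statement is essentially Jones's theorem \cite{Jo83} on homeomorphisms of the line that preserve $\BMO$.
\end{remark}

The next example shows that \eqref{eq:q2} and \eqref{eq:exp2} are of optimal order. We write it for $n=1$. In higher dimensions one uses the same functions of $x_1$.

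\begin{example}\label{ex:sharpw}
Let $T\ge2$, $f(x)=\min\{|x|,T\}$ and $w=e^f$. Then $X=L^1(w)$ satisfies \eqref{eq:Adelta} with $\kappa=\frac12$ and $1-\delta\simeq1/T$, and $\BMO\emb\BMO_X$ with constant $C_0\lesssim\log T$. On the other hand, $\nrm f_{\BMO}\gtrsim T\nrm f_{\BMO_X^*}$.
\end{example}

\begin{proof}
Let $I$ be an interval and $m=\max_Iw$. Since $f$ is $1$-Lipschitz, $w(I)\gtrsim m\min\{|I|,1\}$. If $|I|\ge4T$, then also $w(I)\ge\frac12m|I|$. In all cases $w/w(I)\lesssim T/|I|$ on $I$, which gives the claim about \eqref{eq:Adelta}. By Jensen's inequality, $\ip{e^{|g|}}_I\le2$ then implies $\nrm g_{X_I}\lesssim\log T$. So $C_0\lesssim\log T$ by the John--Nirenberg inequality.

The function $u=\log m-f\ge0$ has slope $\pm1$ on the part of $I$ where it is positive, and it has at most two monotone pieces there. Thus
$$\int_Iuw=m\int_Iue^{-u}\le m\min\{|I|,2\}\lesssim w(I).$$
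Hence $\nrm f_{\BMO_X^*}\lesssim1$, whereas the mean oscillation of $f$ on $[0,T]$ is $T/4$.
\end{proof}

\subsection{Weighted \texorpdfstring{$L^\infty$}{L-infinity}-spaces}
We now show that Theorem \ref{thm:line} is special to the line.

\begin{example}\label{ex:Linfty}
Let $n\ge2$ and $\nrm f_X=\esssup_x|f(x)|/(1+|x|)$. Then $\BMO_X^*\emb\BMO$, but $\BMO_X^*\ne\BMO_X$ and $X$ is not doubling.
\end{example}

\begin{proof}
Put $u(x)=\log(1+|x|)$, so that
$$\nrm f_{X_Q}=\esssup_Q|f|\,e^{-(u-\min_Qu)}.$$
Let $\nrm f_{\BMO_X^*}<1$. Then $f$ has essential oscillation at most $2e$ on every cube on which $u$ oscillates by at most $1$. For $k=0,1,\dots$, the set $\{k\le u\le k+2\}$ is covered by the interiors of boundedly many such cubes, of side length comparable to $e^k$. This set is connected because $n\ge2$, so the essential oscillation of $f$ on it is $\lesssim1$. Consecutive sets overlap, and therefore $|f(x)-f(y)|\lesssim1+|u(x)-u(y)|$ for a.e.\ $x,y$. Since $u\in\BMO$, we get $\nrm f_{\BMO}\lesssim1$.

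We have $\nrm{u-\min_Qu}_{X_Q}\le\sup_{t\ge0}te^{-t}$ for every $Q$, so $u\in\BMO_X^*$. For $Q=[-R,R]^n$, however, the values near the origin show that $\nrm{u-\ip u_Q}_{X_Q}\ge\ip u_Q$, which is unbounded in $R$. Thus $u\notin\BMO_X$. By Proposition \ref{prop:cutoff}, $X$ is not doubling.
\end{proof}

\subsection{Families concentrated on subsets}
Given sets $G_Q\subset Q$ of positive measure and numbers $\eta_Q\in(0,\frac12]$, the norms
\begin{equation}\label{eq:GQ}
\nrm g_{X_Q}=(1-\eta_Q)\ip{|g|}_{G_Q}+\eta_Q\ip{|g|}_Q
\end{equation}
define a normalized family of Banach function spaces. Our first example of this kind is modelled on the known sharpness of the constant $\frac12$ in Str\"omberg's theorem \cite{S79}. It shows that the assumption \eqref{eq:gen} cannot be dropped from the last assertions of Theorems \ref{thm:main} and \ref{thm:Adelta}.

\begin{example}\label{ex:half}
There is a normalized family which satisfies the $\A\delta$-condition for every $\delta>\frac12$ and $\BMO=\BMO_X$, although $\BMO_X^*\not\subset\BMO$.
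\end{example}

\begin{proof}
Let $f(x)=\sgn(x_1)\log|x_1|$. The cubes $[-R,R]^n$ show that $f\notin\BMO$. In \eqref{eq:GQ}, let $G_Q$ be the larger of the sets $Q\cap\{x_1>0\}$ and $Q\cap\{x_1<0\}$, either one in case of a tie. Take $\eta_Q$ so small that $\eta_Q\ip{|f-\ip f_{G_Q}|}_Q\le1$. On $G_Q$ we have $f=\pm\log|x_1|$ with a fixed sign, so
$$\nrm{f-\ip f_{G_Q}}_{X_Q}\le\nrm[\big]{\log|\cdot|}_{\BMO(\R)}+1.$$
Thus $f\in\BMO_X^*$. Since $\nrm g_{X_Q}\le2\ip{|g|}_Q$, Theorem \ref{thm:main} gives $\BMO=\BMO_X$. Finally, if $E\subset Q$ and $|E|\ge\delta|Q|$, then $|E\cap G_Q|\ge(\delta-\frac12)|Q|$, and so $\nrm{\chi_E}_{X_Q}\ge\frac12(\delta-\frac12)$.
\end{proof}

\begin{remark}\label{rem:nonlocal}
Keep the spaces of Example \ref{ex:half} on any countable set of cubes, and use $L^1(Q,\frac{dx}{|Q|})$ on all other cubes. The other cubes are dense, and the mean oscillation of a locally integrable function depends continuously on the cube. So the new family satisfies \eqref{eq:all}. It follows that neither \eqref{eq:all} nor $\BMO_X^*\emb\BMO$ is equivalent to a condition of the form $\sup_Q\Phi(Q,X_Q)<\infty$. In this sense the interaction between different cubes in Theorems \ref{thm:all} and \ref{thm:chain}\ref{c1} is unavoidable.
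\end{remark}

Our last example shows that the order $1/\e$ in Theorem \ref{thm:JS}, as well as \eqref{eq:q1} and \eqref{eq:exp1}, is optimal.

\begin{example}\label{ex:sharp}
Let $0<\e\le\frac1{4e}$ and $f(x)=\log|x_1|$. There is a normalized family satisfying \eqref{eq:Adelta} with $\kappa=\frac14$ and $\delta=1-\frac\e2$, such that $\BMO\emb\BMO_X$ with constant $C_0\lesssim\log\frac1\e$ and $\nrm f_{\BMO_X}\lesssim\e\nrm f_{\BMO}$.
\end{example}

\begin{proof}
Let $I$ be the projection of $Q$ on the first axis. By symmetry we may assume that $I^+=I\cap[0,\infty)$ has length at least $\frac12|I|$. The number $m=\exp\ip f_Q$ lies in $I^+$. Moreover $m\ge|I|/(2e)$, because among intervals of a given length the mean of $\log|\cdot|$ is smallest on the one centred at $0$. Choose an interval $J\subset I^+$ with $m\in J$ and $|J|=\e|I|$, and put $G_Q=\{x\in Q:x_1\in J\}$. On $G_Q$ we have $|x_1/m-1|\le2e\e\le\frac12$, and hence $|f-\ip f_Q|\le4e\e$.

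Define $X$ by \eqref{eq:GQ} with $\eta_Q=\e$. Then $\nrm f_{\BMO_X}\le4e\e+\e\nrm f_{\BMO}\lesssim\e\nrm f_{\BMO}$. A set occupying a portion $1-\frac\e2$ of $Q$ contains half of $G_Q$, which gives \eqref{eq:Adelta}. If $\ip{e^{|g|}}_Q\le2$, then $\ip{|g|}_{G_Q}\le\log\frac2\e$ by Jensen's inequality. The bound on $C_0$ now follows from the John--Nirenberg inequality.
\end{proof}

\section{Open questions}\label{sec:open}
For a single space, the $\A\delta$-condition is sufficient for $\BMO_X^*\emb\BMO$ by Theorem \ref{thm:Adelta}. It implies doubling, so it is not necessary by Example \ref{ex:Linfty}. Theorem \ref{thm:chain} is exact, but it involves chains of arbitrary length.

\begin{que}
For which classes of spaces $X$ over $\R^n$ is the embedding $\BMO_X^*\emb\BMO$ equivalent to the $\A\delta$-condition for some $\delta<1$?
\end{que}

Theorem \ref{thm:weights} does not extend to all weights. The embedding $\BMO_{L^1(w)}\emb\BMO$ holds for $w(x)=e^x$ on $\R$ by \cite[Example 5.5]{LLO}, while it fails for the similar weight of Example \ref{ex:exp}.

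\begin{que}
Which non-doubling weights satisfy $\BMO_{L^1(w)}\emb\BMO$?
\end{que}

\end{document}
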